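\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\RR P}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\cok}{cok}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\title{Equivariant Mahowald families and symmetries of exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
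We lift Mahowald's family $\eta_j$ to the $Sp(1)$-equivariant stable stems, in such a way that passing to fixed points lowers $j$ by one. This gives very exotic spheres with semifree $Sp(1)$-actions in every dimension $2^j\ge16$, whose fixed sets have half the dimension. The dimension of the fixed set is nearly forced: for any effective circle action on any homotopy sphere detected by $h_1h_j$, $j\ge7$, the fixed set of the involution has codimension $2^{j-1}$ or codimension congruent to $4$ modulo $2^{j-3}$. We also compute the classical Mahowald invariant of our $\eta_j$ for all $j\ge5$. It lies in stem $2^{j+1}+1$ and is detected by Bruner's class $h_2h_j^2$, modulo $h_1^2h_{j+1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An element of the $RO(G)$-graded stable stems relates two non-equivariant elements, its underlying map and its geometric fixed points. For $G=C_2$, the extreme case of this relation is the Mahowald invariant \cite{MR}, \cite{BG}. Mahowald and Ravenel conjectured that this invariant raises chromatic height, and Behrens and Carlisle \cite{BC} showed how equivariant periodic self maps would account for this. Such self maps have now been constructed for all finite groups by Burklund, Hausmann, Levy and Meier \cite{BHLM}. Exact computations remain scarce. The classical infinite families of them start from the powers of $p$, or from the image of $J$ \cite{MR}, \cite{Sadofsky}.

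The same relation governs the symmetries of exotic spheres. Schultz asked whether every exotic sphere admits a nontrivial smooth circle action (see \cite{BQ}). Stolz \cite{Stolz} used Mahowald invariants to construct involutions, and Botvinnik and Quigley \cite{BQ} studied the analogs for $U(1)$ and $Sp(1)$. More recently, Bauer and Quigley \cite{BauerQuigley} found free actions on infinite families of spheres by means of topological modular forms, and $C_p$-actions on the spheres of the $\beta$-family, among others, are constructed in \cite{ERS}.

This paper treats a family which is not generated by a self map: Mahowald's elements $\eta_j\in\pi_{2^j}S$, detected by $h_1h_j$ \cite{Mahowald}. For $j\ge4$, call a homotopy sphere of dimension $2^j$ a \emph{Mahowald sphere} if its framed bordism class is detected by $h_1h_j$. This is independent of the framing, because the image of $J$ in this stem has Adams filtration at least $3$. Exactly half of the homotopy spheres of dimension $2^j$ are Mahowald spheres, and none of them bounds a parallelizable manifold.

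\begin{thm}\label{thm:action}
For every $j\ge3$ there is a Mahowald sphere of dimension $2^{j+1}$ with a smooth semifree $Sp(1)$-action whose fixed set is a homotopy sphere of dimension $2^j$. For $j\ge4$ the fixed set is again a Mahowald sphere.
\end{thm}

On a standard sphere, the involution in a circle action can have a fixed set of any positive even codimension. On a Mahowald sphere at most nine values are possible.

\begin{thm}\label{thm:rigid}
Suppose that the circle acts smoothly and effectively on a Mahowald sphere $\Sigma$ of dimension $2^j$, $j\ge7$. Let $c$ be the codimension of $\Sigma^{C_2}$. Then
$$c=2^{j-1}\qquad\text{or}\qquad c\equiv4\pmod{2^{j-3}}.$$
\end{thm}

The construction behind Theorem~\ref{thm:action} also determines a Mahowald invariant. From now on $\eta_j$ denotes the particular element detected by $h_1h_j$ which is defined in Theorem~\ref{thm:lift}.

\begin{thm}\label{thm:root}
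For $j\ge5$, the Mahowald invariant $M(\eta_j)$ lies in $\pi_{2^{j+1}+1}S$. Each of its elements is detected by $h_2h_j^2$ or by $h_2h_j^2+h_1^2h_{j+1}$.
\end{thm}

The classes $h_2h_j^2$ were shown to be permanent cycles by Bruner \cite{Bruner}. We know of no earlier computation of the $2$-primary Mahowald invariants of an infinite family of elements which are nonzero in the cokernel of $J$ and lie outside the $v_1$-periodic part of the stable stems. Our results concern this one family. They do not settle the Mahowald--Ravenel conjecture or Schultz's question in general.

The non-equivariant input is Mahowald's construction, which rests on the work of Brown--Gitler \cite{BrownGitler} and Brown--Peterson \cite{BP}. We factor it through real projective space, as Hunter and Kuhn do \cite{HK}. Our observation is that the Vandermonde trivialization of Cohen--Mahowald--Milgram \cite{CMM} is equivariant. Ordinary Brown--Gitler spectra therefore suffice to carry out the construction on an equivariant Hopf map. Extended power manifolds were studied by Jones \cite{Jones}. The surgery argument follows the method of Schultz \cite{Schultz} and Stolz \cite{Stolz}, and uses the Becker--Schultz description of equivariant self maps of spheres \cite{BS}. The idea of obstructing actions by normal invariants of Borel constructions is also Schultz's.

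\subsection*{Organization of the paper}

In Section~\ref{sec:powers} we construct the equivariant lifts of $\eta_j$. In Section~\ref{sec:action} we represent them by manifolds and prove Theorem~\ref{thm:action}. Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid}, and Theorem~\ref{thm:root} in Section~\ref{sec:root}.

\subsection*{Notation and conventions}

\begin{align*}
S&=\text{the sphere spectrum, equivariant or not}\\
A&=\text{the mod $2$ Steenrod algebra}\\
E^{s,t}(Q)&=\Ext_A^{s,t}(\FF_2,Q),\text{ with }E^{s,t}=E^{s,t}(\FF_2)\\
\HH&=\text{the quaternions, also the standard representation of $Sp(1)$}\\
\eps&=\text{the sign representation of $C_2$}\\
\pi^G_VS&=[S^V,S]^G\\
(-)^{\Phi H}&=\text{geometric fixed points}\\
P_{-l}&=\text{the stunted projective spectrum $\RP^\infty_{-l}$}
\end{align*}
Homology has coefficients in $\FF_2$, and ``detected'' refers to the mod $2$ Adams spectral sequence. We do not distinguish a based space from its suspension spectrum.

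\section{Equivariant extended powers}\label{sec:powers}

\subsection*{Twisting by complex representations}

Let $\td B_r$ be the space of ordered configurations of $r$ points in $\CC$, let $B_r=\td B_r/\Sigma_r$, and let $\rho$ be the real permutation bundle on $B_r$. For a compact Lie group $G$ and a $G$-spectrum $X$, put
$$D_rX=(\td B_r)_+\wedge_{\Sigma_r}X^{\wedge r},$$
where $G$ acts trivially on $\td B_r$. This is a colimit over $B_r$ of smash powers, so it commutes with restriction and with geometric fixed points. A map $\xi:X\to S$ has a power
$$\mathcal P_r(\xi):D_rX\longrightarrow D_rS=(B_r)_+\longrightarrow S.$$

\begin{lem}\label{lem:twist}
For a complex representation $W$ of $G$, the $G$-bundle $W\otimes_\RR\rho$ is isomorphic to $B_r\times W^{\oplus r}$. Hence
$$D_rS^{d+W}\simeq S^{rW}\wedge D_rS^d,$$
with trivial action on $D_rS^d$. If $W^H=0$, this equivalence is the identity on $H$-fixed points.
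\end{lem}

\begin{proof}
Over a configuration $(z_1,\dots,z_r)$, use the map
$$(w_1,\dots,w_r)\longmapsto\Big(\sum_i z_i^{\,l}w_i\Big)_{0\le l<r}.$$
It is $\Sigma_r$-invariant and $G$-linear, and the Vandermonde determinant shows that it is invertible. Finally, $D_rS^U$ is the Thom space of $U\otimes\rho$.
\end{proof}

\subsection*{The top cell}

Let $r\ge2$ be a power of $2$, and let $d$ be odd. Recall that $H_*D_rS^d$ is the weight $r$ part of $\FF_2[y_0,y_1,\dots]$, where $y_i$ has weight $2^i$ and degree $2^i(d+1)-1$. It is concentrated in degrees $dr$ through $(d+1)r-1$, and has rank one in the top degree. There is thus a $2$-local pinch map
$$q:D_rS^d\longrightarrow S^{(d+1)r-1}.$$
The spectrum $D_rS^d$ is finite and rationally trivial, so its $2$-localization is a summand of it.

\begin{lem}\label{lem:top}
Let $d\in\{3,7\}$, and let $\xi\in\pi_dS$ have odd Hopf invariant. Then $\Sq^{(d+1)r}$ is nonzero on the bottom class of the cone of $\mathcal P_r(\xi)$.
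\end{lem}

\begin{proof}
Let $X$ be a connected finite spectrum with homology in degrees less than $n$, where $n\ge4$. Let $f:X\to S$ have cone $C$, and suppose that $\langle\Sq^n1,c\rangle=1$ for some $c\in H_nC$. We claim that $\Sq^{2n}1\ne0$ in the cone of $\mathcal P_2(f)$.

Let $y\in H_{n-1}X$ correspond to $c$. The canonical nullhomotopy of $X\to C$ gives a map $\mathrm{Cone}(D_2f)\to D_2C$ which covers the suspension map $\Sigma D_2X\to D_2\Sigma X$. The latter sends the suspension of $e_1\otimes y\otimes y$ to $e_0\otimes\Sigma y\otimes\Sigma y$. The fiber of $D_2C\to D_2\Sigma X$ has no homology above degree $n+1$. It follows that $e_0\otimes c\otimes c$ comes from $H_{2n}\mathrm{Cone}(D_2f)$. The Cartan formula in $C\wedge C$ gives
$$\langle\Sq^{2n}1,e_0\otimes c\otimes c\rangle=1.$$
Thus $\Sq^{2n}1\ne0$ in $\mathrm{Cone}(D_2f)$. The map from this cone to the cone of $\mathcal P_2(f)$ is an isomorphism on $H^0$, which proves the claim.

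The restriction of $\mathcal P_{2r}(\xi)$ along $D_2D_rS^d\to D_{2r}S^d$ is $\mathcal P_2(\mathcal P_r(\xi))$. The lemma follows by induction, starting from $\mathcal P_1(\xi)=\xi$.
\end{proof}

\subsection*{Brown--Gitler maps}

We use the following form of the theorems of \cite{BrownGitler} and \cite{BP}.

\begin{thm}[Brown--Gitler, Brown--Peterson]\label{thm:BG}
The spectrum $\Sigma^{-3r}D_rS^3$ is $2$-locally the Brown--Gitler spectrum $B(r/2)$. For every CW complex $Y$, its bottom cohomology class induces a surjection $B(r/2)_iY\to H_iY$ for $i\le r+1$.
\end{thm}

Applying this to the generator of $H_r\RP^\infty$, we obtain, for some $N$, a map of $2$-power order
$$b:S^{4r}\longrightarrow D_rS^3\wedge\RP^N.$$
The adjoint of $b$ maps a suspension of the dual of $D_rS^3$ to $\RP^N$, and is nonzero on $u^r$, where $u$ generates $H^1\RP^N$. Since $u^r=\Sq^{r/2}\cdots\Sq^2\Sq^1u$, it is also nonzero on $u$. Therefore
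\begin{equation}\label{eq:b}
(q\wedge1)\,b\ \text{ is the generator of }\ \pi^s_1\RP^N=\mathbb Z/2.
\end{equation}

\begin{prop}\label{prop:detect}
Let $\phi:\RP^N\to S$ restrict to $\eta$ on $\RP^1$, and put
$$g=(1\wedge\phi)\,b:S^{4r}\longrightarrow D_rS^3.$$
Let $\xi$ and $d$ be as in Lemma~\ref{lem:top}, and write $(d+1)r=2^i$. Then the composite
$$S^{2^i}\xrightarrow{\ g\ }\Sigma^{(d-3)r}D_rS^3\simeq D_rS^d\xrightarrow{\mathcal P_r(\xi)}S$$
is detected by $h_1h_i$.
\end{prop}

\begin{proof}
Both maps vanish in homology for degree reasons, so they have classes in $\Ext^1$. By (\ref{eq:b}) we have $qg=\eta$. The groups $E^{1,t}$ vanish for $2^{i-1}<t<2^i$, so the class of $\mathcal P_r(\xi)$ is pulled back along $q$. By Lemma~\ref{lem:top} it is $q^*h_i$. The Yoneda product of the two classes is therefore $h_1h_i$. This is nonzero for $i\ge3$, and its filtration is too low for it to be a boundary.
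\end{proof}

\subsection*{The equivariant family}

We need two equivariant maps. Both are Pontryagin--Thom transfers, and we use that such transfers commute with passage to fixed points.

Let $Sp(1)$ act on the octonions $\OO=\HH\oplus\HH\ell$ by the algebra automorphisms $p+p'\ell\mapsto p+(zp')\ell$. As a representation, $\Imag\OO=3+\HH$. Multiplication gives an equivariant parallelization
$$TS(\OO)\cong S(\OO)\times\Imag\OO,$$
and hence an element $\td\sigma\in\pi^{Sp(1)}_{3+\HH}S$. Its underlying element $\sigma$ is the class of the octonionic framing of $S^7$. Its geometric fixed points at any nontrivial subgroup are the class $\nu$ of the Lie framing of $S^3$. Both have odd Hopf invariant.

Next, form the bundle of quaternion algebras
$$\mathcal H=S^{N-1}\times_{\pm1}\HH\longrightarrow\RP^{N-1},$$
where $-1$ acts on $\HH$ by conjugation by $\mathbf j$. Let $C_2$ act on the fibers by conjugation by $\mathbf i$. If $\lambda$ denotes the tautological line bundle, then
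$$\Imag\mathcal H=\lambda\oplus\eps\oplus(\lambda\otimes\eps).$$
The vertical tangent bundle of the bundle of groups $S(\mathcal H)$ is pulled back from $\Imag\mathcal H$. The transfer gives a $C_2$-map
$$\psi:S^\eps\wedge\RP^N=S^\eps\wedge\Th(\lambda)\longrightarrow\Th(\Imag\mathcal H)\longrightarrow S(\mathcal H)_+\longrightarrow S.$$
Put $\phi=\psi^{\Phi C_2}:\RP^N\to S$. On the bottom cell this is the class of the circle with its Lie framing, which is $\eta$. Let $g$ be the map associated to this $\phi$ in Proposition~\ref{prop:detect}.

\begin{thm}\label{thm:lift}
Let $j\ge3$ and $r=2^{j-2}$. The element $\eta_j:=\mathcal P_r(\nu)\,g$ is detected by $h_1h_j$, and has the following lifts.
\begin{enumerate}
\item There is an element $\td\eta_j\in\pi^{Sp(1)}_{2^j+r\HH}S$ whose geometric fixed points at every nontrivial subgroup are $\eta_j$, and whose underlying element is detected by $h_1h_{j+1}$.
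\item There is an element of $\pi^{C_2}_{2^j+(2^j+1)\eps}S$ whose geometric fixed points are $\eta_j$.
\end{enumerate}
\end{thm}

\begin{proof}
The representation $\HH$ is complex, so Lemma~\ref{lem:twist} allows us to define $\td\eta_j$ as the composite
$$S^{r\HH}\wedge S^{4r}\xrightarrow{1\wedge g}S^{r\HH}\wedge D_rS^3\simeq D_rS^{3+\HH}\xrightarrow{\mathcal P_r(\td\sigma)}S.$$
Its geometric fixed points are $\mathcal P_r(\nu)g$. Both detection statements are cases of Proposition~\ref{prop:detect}. For (2), restrict to the center $C_2$, where $\HH=4\eps$, and replace $g$ by
$$S^\eps\wedge S^{4r}\xrightarrow{\ b\ }D_rS^3\wedge S^\eps\wedge\RP^N\xrightarrow{1\wedge\psi}D_rS^3.$$
The geometric fixed points of this map are $g$.
\end{proof}

\section{Actions on Mahowald spheres}\label{sec:action}

In this section $G=Sp(1)$, $j\ge3$, $m=2^j=4r$, and $V=r\HH$. Thus $\dim V=m$, and $P=S(V)/G=\HH P^{r-1}$ has dimension $m-4$.

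\subsection*{A framed model}

A \emph{$V$-framing} of a $G$-manifold $M$ is an equivariant isomorphism
$$TM\oplus\RR^a\cong M\times(V\oplus\RR^{a'}).$$
It frames the underlying manifold. On the fixed set it splits into isotypic parts, and so gives a framing of $M^G$ and an identification of the normal bundle with $V$. If the action is free, a $V$-framing amounts to a stable isomorphism $T(M/G)\oplus\ad\cong V$ of associated bundles on $M/G$.

\begin{lem}\label{lem:model}
There is a closed semifree $V$-framed $G$-manifold of dimension $2m$ which represents the underlying element of $\td\eta_j$, and whose fixed set is a homotopy sphere $F$ representing $\eta_j$.
\end{lem}

\begin{proof}
Represent $g\in\pi_{4r}\Th(3\rho)$ by a closed $r$-manifold $K\to B_r$ with a stable trivialization of $TK\oplus3\rho$. Let $\td K$ be the induced $\Sigma_r$-cover, and set
$$M_0=\td K\times_{\Sigma_r}S(\OO)^r,\qquad F_0=\td K\times_{\Sigma_r}(S^3)^r.$$
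The diagonal action on $M_0$ is semifree with fixed set $F_0$, and
$$TM_0\cong(TK\oplus3\rho)\oplus(\HH\otimes\rho).$$
Lemma~\ref{lem:twist} therefore gives a $V$-framing. The map $D_r\sigma$ is the transfer of the bundle $\td B_r\times_{\Sigma_r}(S^7)^r\to B_r$, followed by the projection to $B_r$. Hence $M_0$ represents $\mathcal P_r(\sigma)g$, and likewise $F_0$ represents $\mathcal P_r(\nu)g$.

Since $m\ge8$ is divisible by $4$, there is a framed bordism $W$ from $F_0$ to a homotopy sphere $F$ \cite{KM}. After a homotopy, the $V$-framing of $M_0$ is the product framing on a tubular neighborhood $F_0\times D(V)$. Attach $W\times D(V)$ to $M_0\times I$ along this neighborhood. The new boundary is the required manifold.
\end{proof}

Write this manifold as $F\times D(V)\cup E$, where $E$ is free and $\partial E=F\times S(V)$. We will modify $E$ relative to its boundary.

\subsection*{The knot invariant}

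Let $\Gamma$ be the space of $G$-maps $S(V)\to S(V)$, based at the identity. We represent an element $\omega\in\pi_m\Gamma$ by a map $F\to\Gamma$ which is constant outside a disc.

\begin{lem}\label{lem:knot}
There is an $\omega\in\pi_m\Gamma$ such that, after a free $V$-framed bordism of $E$ relative to its boundary, the $G$-map
$$\partial E\longrightarrow S(V),\qquad(f,v)\longmapsto\omega(f)v$$
extends over $E$.
\end{lem}

\begin{proof}
For any $\omega$, extend this map to a $G$-map $E\to V$ transverse to $0$. This is possible because the action is free. The zero set $Z$ is a closed free $G$-manifold of dimension $m$, and $T(Z/G)\oplus\ad$ is stably trivialized. It defines a bordism class
$$z(\omega)\in\pi_m(BG^{\ad}).$$
Inserting the linear homotopy from the identity to $\omega$ in a collar gives $z(\omega)=z(1)+\gamma(\omega)$. Here $\gamma(\omega)$ is represented by the set of $(f,v)$ with $\omega(f)v=-v$.

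We claim that $\gamma$ is surjective (compare \cite{BS}). The space $\Gamma$ is the space of sections of an $(m-1)$-sphere bundle over $P$. With the identity as the section at infinity, this bundle is the fiberwise one-point compactification of $TP\oplus\ad$, and the antipodal map is its zero section. The map $S^{m-1}\to QS^{m-1}$ is $(2m-3)$-connected, and $\dim P=m-4$. Fiberwise stabilization is therefore $(m+1)$-connected on spaces of sections. By Atiyah duality we obtain an isomorphism
$$\pi_m\Gamma\cong\pi_m(P^{\ad}),$$
which takes a generic family of sections to its zero set. Up to an automorphism of $\pi_m(P^{\ad})$, depending on framing conventions, $\gamma$ is this isomorphism followed by $P^{\ad}\to BG^{\ad}$. The latter map is $(m+2)$-connected, and the claim follows.

Choose $\omega$ with $z(\omega)=0$, and let $Y$ be a nullbordism of $Z$. Attaching $Y\times D(V)$ to $E\times I$ gives a free $V$-framed bordism from $E$ to$$\big(E-Z\times\mathring D(V)\big)\cup Y\times S(V).$$
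This manifold maps to $V-0$, by projection on the second piece.
\end{proof}

\subsection*{Surgery on the orbit space}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
Choose $\omega$ and $E$ as in Lemma~\ref{lem:knot}, and a homotopy equivalence $F\to S^m$. Together they give an equivariant homotopy equivalence
$$F\times S(V)\longrightarrow S^m\times S(V).$$
It extends to a $G$-map $E\to D^{m+1}\times S(V)$, by Lemma~\ref{lem:knot} and the contractibility of the disc. The induced map
$$E/G\longrightarrow D^{m+1}\times P$$
has degree one and is a homotopy equivalence on the boundary. The stable tangent bundles of source and target are both $V-\ad$, so the $V$-framing makes it a normal map.

The target is simply connected, of odd dimension $2m-3\ge5$. There is thus no surgery obstruction \cite{Browder}, and the map is normally bordant, relative to the boundary, to a homotopy equivalence. Pull back the principal $G$-bundle over this bordism. We obtain a $V$-framed bordism from $E$ to a free $G$-manifold $E'$, with a homotopy equivalence $E'\to D^{m+1}\times S(V)$. Set
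$$\Sigma=F\times D(V)\cup E'.$$
Extending $\omega$ radially gives a map
$$\Sigma\longrightarrow S^m\times D(V)\cup D^{m+1}\times S(V)=S^{2m}.$$
It is a homotopy equivalence on both pieces and on their intersection, so $\Sigma$ is a homotopy sphere. The action on $\Sigma$ is semifree with fixed set $F$, and $\Sigma$ is framed bordant to the manifold of Lemma~\ref{lem:model}. By Theorem~\ref{thm:lift}, $\Sigma$ is detected by $h_1h_{j+1}$ and $F$ by $h_1h_j$.
\end{proof}

\section{Fixed sets of circle actions}\label{sec:rigid}

\subsection*{Low lines of the Adams spectral sequence}

We recall the computations of Adams \cite{Adams}, Wang \cite{Wang} and Lin \cite{Lin}.

\begin{thm}[Adams, Wang, Lin]\label{thm:ext}
In filtrations at most $4$, the algebra $E^{*,*}$ is generated by $h_i\in E^{1,2^i}$, by $c_i\in E^{3,11\cdot2^i}$, and by indecomposables of filtration $4$. It is subject only to the relations
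\begin{gather*}
h_ih_{i+1}=0,\qquad h_ih_{i+2}^2=0,\qquad h_{i+1}^3=h_i^2h_{i+2},\qquad h_i^2h_{i+3}^2=0,\\
h_lc_i=0\quad\text{for }l=i-1,\ i,\ i+2,\ i+3.
\end{gather*}
Moreover $d_2h_i=h_0h_{i-1}^2$ for $i\ge4$.
\end{thm}

In particular,
\begin{equation}\label{eq:d2}
d_2(h_2h_i)=h_0h_2h_{i-1}^2\ne0\qquad\text{for }i\ge6.
\end{equation}

We will use two consequences of the long exact sequence for $\Ext$, both here and in Section~\ref{sec:root}.

First, let $Q$ be a finite $A$-module concentrated in even degrees and of rank at most one in each degree. A nonzero class in $E^{s,t}(Q)$ lifts to $E^{s,t}(Q^{\ge d})$ for a largest $d$. The lift has a nonzero \emph{leading term} $y\in E^{s,t+d}$, and
\begin{equation}\label{eq:lead}
h_1y=0\quad\text{whenever}\quad\Sq^2:Q^d\to Q^{d+2}\ \text{is nonzero}.
\end{equation}

Second, for $a\ge3$, let $J_a$ be the module with basis $U,X,Y,Z$ in degrees $0$, $2^a-2$, $2^a$, $2^a+2$, whose nonzero operations $\Sq^i$, $i>0$, are
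$$\Sq^{2^a}U=\Sq^2X=Y,\qquad\Sq^4X=Z.$$
It is an extension of the trivial module on $U,X$ by the trivial module on $Y,Z$. If a class in $E^{s,t}(J_a)$ has coefficients $y$ on $U$ and $y'$ on $X$, then
\begin{equation}\label{eq:four}
h_ay=h_1y'\qquad\text{and}\qquad h_2y'=0.
\end{equation}

\subsection*{The equivariant normal invariant}

For the rest of this section, $\Sigma$ and its action are as in Theorem~\ref{thm:rigid}, and $n=2^j$. Since $\chi(\Sigma)\ne0$, there is a fixed point. Let $V$ be the tangent representation at it, and let $k$ be the number of odd weights of $V$. By Smith theory $\Sigma^{C_2}$ is a mod $2$ homology sphere, so $c=2k$. Since the action is effective, $1\le k\le2^{j-1}$.

For $N\ge1$, let $T_N$ be the Thom spectrum of $V-n$ over $\CC P^N$. Its cohomology is
$$Q_N=\FF_2[x]/(x^{N+1})\cdot U,\qquad|x|=2,\qquad\Sq\,U=(1+x)^kU.$$

\begin{prop}\label{prop:normal}
For every $N$ there is a permanent cycle $z\in E^{2,n+2}(Q_N)$, in the Adams spectral sequence for $[T_N,S]_*$, which restricts to $h_1h_j$ on the bottom cell.
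\end{prop}

\begin{proof}
Collapsing the complement of an invariant disc gives an equivariant map $\Sigma\to S^V$ which is a homotopy equivalence of underlying spaces. It induces a homotopy equivalence between the associated bundles over $\CC P^N$, which are closed manifolds. The normal invariant of this equivalence is a map to $G/O$ from the total space of the $S^V$-bundle. On a fiber it is, up to sign, the image of the framed bordism class $\alpha$ of $\Sigma$.

By Sullivan's splitting \cite[Ch.~5]{MM}, there is a $2$-local factor $\cok J$ of $SG$ which is also a retract of $G/O$, compatibly with $SG\to G/O$. In degrees divisible by $8$, its homotopy is a complement to the image of the $J$-homomorphism. Compose the normal invariant with
$$G/O\longrightarrow\cok J\longrightarrow SG_{(2)}\simeq(Q_0S^0)_{(2)},$$
and subtract the pullback of the restriction to the section at infinity. This gives a $2$-local stable map $\Sigma^nT_N\to S$. Its restriction to the bottom cell differs from $\pm\alpha$ by an element of the image of $J$, and so is detected by $h_1h_j$.

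This map therefore has Adams filtration at most $2$. All cells of $\Sigma^nT_N$ have positive even dimension, so filtrations $0$ and $1$ are zero in this stem.
\end{proof}

\subsection*{A congruence}

\begin{lem}\label{lem:product}
Let $Q$ be a finite $A$-module such that $0<t+d<2^{j-3}$ whenever $Q^d\ne0$. The map
$$E^{s-1,t}(Q)\oplus E^{s-2,t}(Q)\longrightarrow E^{s,t+2^j}(Q),\qquad(w,w')\longmapsto h_jw+h_{j-1}^2w'$$
is bijective for $s\le3$ and injective for $s=4$.
\end{lem}

\begin{proof}
Suppose first that $Q=\FF_2$. For $s\le3$, a monomial of internal degree strictly between $2^j$ and $2^j+2^{j-3}$ is $h_j$ or $h_{j-1}^2$ times a monomial of degree less than $2^{j-3}$. No $c_i$ has its degree in this interval. By Theorem~\ref{thm:ext}, the only relations among products of these two forms in filtrations $s\le4$ come from relations among their second factors. This proves the assertion for $\FF_2$. The general case follows by induction on $\dim Q$ and the five lemma.
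\end{proof}

\begin{prop}\label{prop:cong}
We have $k\equiv0$ or $2\pmod{2^{j-4}}$.
\end{prop}

\begin{proof}
Take $N=2^{j-5}$, so that Lemma~\ref{lem:product} applies to $Q=Q_N$ for $t=2,3$. Since $E^{0,2}(Q)=0$, the class of Proposition~\ref{prop:normal} is $z=h_jw$, where $w\in E^{1,2}(Q)$ restricts to $h_1$ on the bottom cell. Then
$$0=d_2z=h_j\,d_2w+h_{j-1}^2\,h_0w.$$
The injectivity in Lemma~\ref{lem:product} gives $h_0w=0$.

Consequently $w$ lifts to the cohomology of the mod $2$ Moore spectrum in the first variable of $\Ext$. In other words, there is an extension
$$0\longrightarrow\Sigma^3Q\longrightarrow R\longrightarrow\FF_2\{e,\Sq^1e\}\longrightarrow0$$
with $|e|=0$ and $\Sq^2\Sq^1e=U$. The module $R$ vanishes in positive even degrees, so $\Sq^{2i}e=0$ for $i>0$. Writing $\mathsf Q_1,\mathsf Q_2$ for the Milnor primitives of degrees $3$ and $7$, we get $U=\mathsf Q_1e$. Milnor's commutation formula now gives
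$$\Sq^{2i}U=\mathsf Q_1\Sq^{2i}e+\mathsf Q_2\Sq^{2i-4}e=0\qquad\text{for }i\ne0,2.$$
Thus $\binom ki$ is even for all $1\le i\le2^{j-5}$ with $i\ne2$. Lucas' theorem completes the proof.
\end{proof}

\subsection*{The half-dimensional case}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Proposition~\ref{prop:cong}, we may assume that $2^{j-4}$ divides $k$, and we must show that $k=2^{j-2}$. Let $2^v$ be the exact power of $2$ dividing $k$, so that $3\le v\le j-1$. Take $N=2^v+1$, and let $z$ be as in Proposition~\ref{prop:normal}. The elements
$$U,\qquad x^{2^v-1}U,\qquad x^{2^v}U,\qquad x^{2^v+1}U$$
span a submodule of $Q_N$ isomorphic to $J_{v+1}$.

We claim that $z$ maps to zero in $E^{2,n+2}(Q_N/J_{v+1})$. If not, its image has leading term $h_ah_j$ on $x^{2^{a-1}-1}U$, for some $a$ with $2\le a\le v$ and $a\ne j-1$.

Suppose that $a=2$. Since $k$ is even, $T_1\simeq S^0\vee S^2$, and the coefficient of $xU$ is the restriction of $z$ along $S^2\to T_N$. This is a permanent cycle, whereas $h_2h_j$ is not, by (\ref{eq:d2}).

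Suppose that $a\ge3$. Then $\Sq^2$ is nonzero on $x^{2^{a-1}-1}U$ in the quotient, and (\ref{eq:lead}) gives $h_1h_ah_j=0$. This contradicts Theorem~\ref{thm:ext}, and the claim follows.

Thus $z$ lifts to $E^{2,n+2}(J_{v+1})$. The coefficient of $U$ is $h_1h_j$, and the coefficient $y'$ of $X$ is $0$ or $h_{v+1}h_j$. By (\ref{eq:four}),
$$h_1h_{v+1}h_j=h_1y'\qquad\text{and}\qquad h_2y'=0.$$
If $v\ne j-2$, both $h_1h_{v+1}h_j$ and $h_2h_{v+1}h_j$ are nonzero, and these equations are incompatible. So $v=j-2$. Since $k\le2^{j-1}$, we conclude that $k=2^{j-2}$.
\end{proof}

\section{The Mahowald invariant of $\eta_j$}\label{sec:root}

\subsection*{Geometric fixed points and projective spectra}

Isotropy separation gives an exact sequence
\begin{equation}\label{eq:isotropy}
\pi^{C_2}_{n+l\eps}S\xrightarrow{\ \Phi\ }\pi_nS\longrightarrow\pi_{n-1}P_{-l},
\end{equation}
whose second map is induced by the standard map $S^{-1}\to P_{-l}$ \cite{BG}. Let $\alpha\in\pi_nS$, and let $l$ be least such that $\alpha$ has nonzero image in $\pi_{n-1}P_{-l}$. The Mahowald invariant $M(\alpha)\subseteq\pi_{n+l-1}S$ is the set of factorizations of this image through the bottom cell.

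Let $L=\FF_2[u^{\pm1}]$ with $\Sq\,u=u+u^2$, and let $L_l=u^l\FF_2[u]$. By Atiyah duality, the Adams $E_2$-term of $\Sigma P_{-l}$ is $E^{*,*}(L/L_l)$. The map from the sphere is induced by the class $1\in L$, and the bottom cell corresponds to $u^{l-1}$. Fix $j\ge5$, and put $t=2^j+2$.

\subsection*{The algebraic invariant}

\begin{lem}\label{lem:oneline}
We have $E^{1,t}(L/L_t)=0$.
\end{lem}

\begin{proof}
A class is an extension of $L/L_t$ by a generator $e$ of degree $-t$. Write
$$\Sq^{2^a}e=y_au^{2^a-t},\qquad0\le a\le j+1.$$
It suffices to arrange that all the $y_a$ vanish. The relation $\Sq^1\Sq^1=0$ gives $y_0=0$. Since $\Sq^4u^{-t}\ne0$, we may add $u^{-t}$ to $e$ if necessary, and assume that $y_2=0$. The class now comes from the submodule $Q$ spanned by the even powers $u^d$ with $-2^j\le d\le2^j$.

Let $Q'\subset Q$ be spanned by $u^{-2^j}$ and the even powers $u^d$ with $d\ge-2$. Suppose that $y_a\ne0$ for some $3\le a\le j-1$, and take the least such $a$. In $Q/Q'$ the leading term is then $h_a$ on $u^{2^a-t}$, where $\Sq^2$ is nonzero. By (\ref{eq:lead}) this forces $h_1h_a=0$, which is false. So the class comes from $Q'$.

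The quotient of $Q'$ by its part in degrees greater than $2$ has basis $u^{-2^j},u^{-2},1,u^2$, and is a shift of $J_j$. The coefficients on its generators are $y_1h_1$ and $y_jh_j$. By (\ref{eq:four}) we get $y_j=0$, and then $y_1=0$. Finally, $\Sq^2u^{2^j-2}\ne0$ and $h_1h_{j+1}\ne0$, so (\ref{eq:lead}) gives $y_{j+1}=0$.
\end{proof}

\begin{prop}\label{prop:alg}
The image of $h_1h_j$ in $E^{2,t}(L/L_{t+1})$ is nonzero.
\end{prop}

\begin{proof}
We have
$$\Sq\,u^{-2^i}=u^{-2^i}+1+u^{2^i}+\cdots.$$
The coboundary of $u^{-2^i}$ therefore identifies $h_i\cdot1\in E^{1,2^i}(L)$ with the image of a class in $E^{1,2^i}(L_{2^i})$ whose leading term is $h_{i+1}$. Multiplying the classes for $i=1$ and $i=j$, we find that
$$h_1h_j\cdot1=h_2h_{j+1}\cdot u^t\quad\text{in }E^{2,t}(L/L_{t+1}).$$
The right side is nonzero, by Lemma~\ref{lem:oneline} and the long exact sequence of $\FF_2u^t\to L/L_{t+1}\to L/L_t$.
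\end{proof}

\subsection*{The topological invariant}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
By Theorem~\ref{thm:lift}(2) and (\ref{eq:isotropy}), the image of $\eta_j$ in $P_{-t+1}$ is zero. Its image in $P_{-t}$ therefore factors through the bottom cell. Let $y\in\pi_{2^{j+1}+1}S$ be any such factorization. We will show that $y$ is detected as stated. In particular $y=0$ is impossible, so the image of $\eta_j$ in $P_{-t}$ is nonzero, and the theorem follows.

Since $t$ is even, the bottom two cells of $P_{-t-1}$ form a Moore spectrum $\Sigma^{-t-1}S/2$. The square
$$\begin{array}{ccc}
\Sigma^{-t-1}S/2&\longrightarrow&P_{-t-1}\\
\downarrow&&\downarrow\\
S^{-t}&\longrightarrow&P_{-t}
\end{array}$$
is cartesian. Hence $y$ is the projection to the top cell of an element $\td y\in\pi_{2^{j+1}+2}(S/2)$ which maps to the image of $\eta_j$ in $P_{-t-1}$.

By Proposition~\ref{prop:alg}, that image has Adams filtration exactly $2$. So $\td y$ has filtration at most $2$. The only nonzero class of such filtration in this stem of $S/2$ is $h_2h_{j+1}$ on the bottom cell, and it must detect $\td y$.

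Now apply the geometric boundary theorem \cite[Lem.~A.4.1]{Behrens} to the cofiber sequence $S\xrightarrow{2}S\to S/2$. In the form needed here it says the following. If $\td y$ is detected by the image of $w\in E^{s,*}$ on the bottom cell, then its projection $y$ has filtration at least $s+1$, and is represented in that filtration by a class $\bar y$ with $h_0\bar y=d_2w$. By (\ref{eq:d2}),
$$h_0\bar y=h_0h_2h_j^2\ne0.$$
The group $E^{3,2^{j+1}+4}$ has basis $h_2h_j^2$, $h_1^2h_{j+1}$, and $h_0$ annihilates the second class. Therefore $\bar y$ is $h_2h_j^2$ or $h_2h_j^2+h_1^2h_{j+1}$. It is not a boundary, since filtrations $0$ and $1$ vanish in stem $2^{j+1}+2$.
\end{proof}

\begin{rmk}
Put $s=2^{j-2}$. The stems $2^j$ and $2^{j+1}+1$ are those of the Greek letter elements $\beta_{s/s-1}$ and $\gamma_{s/s-1,1}$. The stem of $M(\eta_j)$ is thus the one suggested by the Greek letter pattern at the end of \cite{BC}. We have not identified the Adams--Novikov representatives or the chromatic filtration of the elements of $M(\eta_j)$.
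\end{rmk}

Theorem~\ref{thm:action} produces one Mahowald sphere in each dimension, while Theorem~\ref{thm:rigid} constrains all of them. This leaves a concrete test case for Schultz's question.

\begin{question}
Does every Mahowald sphere admit a nontrivial smooth circle action? For large $j$, does the second alternative in Theorem~\ref{thm:rigid} ever occur?
\end{question}

\end{document}
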